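# Current-component independence and analytic structure of the $D\to\pi(K)$ form factors for timelike and complex $q^2$ in the light-front quark model

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the form factors $f_\pm$ and $f_T$ for transitions between pseudoscalar mesons in the standard light-front quark model (LFQM) with the replacement $M\to M_0$. Their independence of the current component has been proved for $f_-$ at spacelike $q^2$, but in the decay region it has only been checked numerically. Using an overlap contour on which the momentum fraction is complex, we show that all three form factors are holomorphic in the $q^2$ plane cut from $(m_1+m_2)^2$, where $m_{1,2}$ are the active-quark masses. For $m_1\ge m_2$ we prove that the $(+,\perp)$ and $(+,-)$ components give the same $f_-$ and $f_T$ throughout this domain. For $m_1<m_2$ the equality can fail, and we find the difference exactly. For Gaussian wave functions we derive unsubtracted dispersion relations for $f_+$ and $f_T$ and prove that the quark threshold is singular for all parameter values. For $D\to\pi$ we show that inserting an imaginary $\mathbf q_\perp$ into the unshifted overlap destroys component independence and diverges before zero recoil.

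## I. Introduction

Semileptonic $D\to\pi(K)\ell\nu_\ell$ decays determine $|V_{cd}|$ and $|V_{cs}|$, and rare charm decays probe flavor-changing neutral currents. Both uses require the form factors $(f_\pm,f_T)$ at timelike momentum transfer, where measurements [1] and lattice calculations [2] are available for comparison.

In the LFQM [3,4] these form factors are overlaps of valence wave functions in the $q^+=0$ frame. Two difficulties arise. Different components of the current can give different answers, and the frame describes only $q^2\le0$.

Choi and Ji [5] addressed the first difficulty by replacing the meson mass $M$ with the invariant mass $M_0$ inside the integrand. The prescription was tested further by Chang *et al.* [6]. Choi found numerically that it makes the $(+,\perp)$ and $(+,-)$ extractions agree for $f_-$ [7] and for $f_T$ [8]. The second difficulty is usually handled by a fit [4] or by the rule $\mathbf q_\perp\to i\mathbf q_\perp$ [8,9]. Melikhov [10] instead rewrote the overlaps as double dispersion integrals in the meson masses, which single out no current component, and continued them to $0<q^2<(m_1-m_2)^2$. The analytic structure in $q^2$ is well understood for Feynman triangle diagrams [11], but the Gaussian LFQM vertex is not of that type.

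The closest work is the recent paper of Choi [12], applied to bottom mesons in Ref. [13]. It proves the equality of the two extractions of $f_-$ for spacelike $q^2$. It also introduces a mass-weighted complex shift of $\mathbf k_\perp$ that keeps the Gaussian overlaps regular for $0<q^2<(m_1+m_2)^2$. In that interval the agreement of the two extractions is verified numerically.

The timelike equality does not follow automatically from the spacelike one. The minus-component integrand has a pole inside the spacelike integration region, so its integral need not be analytic in $q^2$. We give an example in which both timelike integrals converge absolutely and disagree.

Our purpose is to settle component independence, for both $f_-$ and $f_T$, on the whole first sheet of $q^2$. We extend the contour of Ref. [12] to every $q^2$ outside $[(m_1+m_2)^2,\infty)$ and prove the equality there for $m_1\ge m_2$, which covers the weak decay of any quark. We then compute the discontinuities of $f_+$ and $f_T$ and show that the threshold cannot be moved. All results are analytic.

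Section II collects the overlap formulas and the assumption on the wave functions. Section III contains the contour, the proof of component independence and the dispersion relations. Section IV gives the consequences for $D\to\pi(K)$, and Sec. V summarizes.

## II. Theoretical Framework

With $P=P_1+P_2$, $q=P_1-P_2$ and $t=q^2$, the form factors are defined by

$$
\langle P_2|J_V^\mu|P_1\rangle=f_+P^\mu+f_-q^\mu,\qquad
\langle P_2|J_T^{\mu\nu}|P_1\rangle=ig\,(P\wedge q)^{\mu\nu},\tag{1}
$$

where $(a\wedge b)^{\mu\nu}=a^\mu b^\nu-a^\nu b^\mu$. The function $g=f_T/(M_1+M_2)$ is called $s$ in Ref. [8].

We take $q^+=0$, $P_1^+=1$, $\mathbf P_{1\perp}=0$ and $\mathbf q_\perp=(Q,0)$, so that $t=-Q^2$. The active quarks have masses $m_1,m_2>0$ and momentum fraction $x$. The spectator has mass $m>0$ and on-shell momentum $k$, with $k^+=\bar x=1-x$ and $k^-=(\mathbf k_\perp^2+m^2)/\bar x$. We use the abbreviations

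$$
y=\bar x/x,\quad \delta_j=m_j-m,\quad c_j=m_j^2+m^2,\quad
\mathcal A_j=\bar xm_j+xm,\quad t_{\rm th}=(m_1+m_2)^2 .
$$

With $\mathbf k'_\perp=\mathbf k_\perp+\bar x\mathbf q_\perp$, the squared invariant masses $s_1=M_0^2$ and $s_2=M_0'^2$ are

$$
s_1=c_1+\frac{\mathbf k_\perp^2}{x\bar x}+ym_1^2+\frac{m^2}{y},\qquad
s_2=c_2+\frac{\mathbf k_\perp'^2}{x\bar x}+ym_2^2+\frac{m^2}{y}.\tag{2}
$$

Let $p_j$ be the on-shell active-quark momenta. The replacement $M\to M_0$ amounts to using $\bar P_j=p_j+k$, $\bar P=\bar P_1+\bar P_2$ and $\bar q=\bar P_1-\bar P_2$ when the Lorentz structures of Eq. (1) are projected out. The minus-component projection divides by

$$
h\equiv\bar q^-=s_1-s_2-Q^2=\frac{m_1^2-m_2^2-2k_xQ-Q^2}{x}.\tag{3}
$$

We write the radial wave function as $\phi_j/\sqrt{\mathcal A_j^2+\mathbf k_\perp^2}=\psi_j(s_j)/(x\bar x)$, with $\mathbf k'_\perp$ in place of $\mathbf k_\perp$ for $j=2$. Each form factor of Ref. [8] then has the form

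$$
F(t)=\frac1{32\pi^3}\int_0^1\frac{dx}{x^2\bar x}\int d^2\mathbf k_\perp\,\psi_1(s_1)\psi_2(s_2)\,\mathcal O_F.\tag{4}
$$

The operators follow from the on-shell vector and tensor traces of Ref. [8]. Using $2(p_j\cdot k+m_jm)=s_j-\delta_j^2$ and $2(m_1m_2-p_1\cdot p_2)=t-(m_1-m_2)^2$, these traces become

$$
\begin{aligned}
S^\mu&=(s_1+s_2-\delta_1^2-\delta_2^2)\bar P^\mu+(s_2-s_1+\delta_1^2-\delta_2^2)\bar q^\mu-B_-k^\mu,\\
T^{\mu\nu}&=4i\,[\,m\,\bar P_1\wedge\bar P_2+\delta_2\,\bar P_1\wedge k+\delta_1\,k\wedge\bar P_2\,]^{\mu\nu},
\end{aligned}\tag{5}
$$

where $B_-=2(s_1+s_2-t-2\delta_1\delta_2)$.

In the two components used for an extraction we can write $k=\bar x\bar P_1-a\bar q$. The coefficient $a$ depends on the choice of components:

$$
a^{(+\perp)}=-\frac{k_x}{Q},\qquad a^{(+-)}=\frac{\bar xs_1-k^-}{h}.\tag{6}
$$

With $B_g=2(m_1-m_2)$, substitution into Eq. (5) gives

$$
\begin{aligned}
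\mathcal O_+&=2(\mathcal A_1\mathcal A_2+\mathbf k_\perp\cdot\mathbf k'_\perp)/\bar x,\\
\mathcal O_-&=s_2-s_1+\delta_1^2-\delta_2^2+(a-\bar x/2)B_-,\\
\mathcal O_g&=-2\mathcal A_1+aB_g .
\end{aligned}\tag{7}
$$

Equations (4), (6) and (7) are the five final overlap formulas of Ref. [8]. The choice of current component enters only through $a$.

We make one assumption about the wave functions.

**(A)** Each $\psi_j(s)$ is holomorphic for $\mathrm{Re}\,s>c_j$. In every sector $|\arg(s-c_j)|\le\varphi<\pi/2$ it decreases faster than any power as $|s|\to\infty$.

The Gaussian of Ref. [8], including its Jacobian and Melosh factors, corresponds to

$$
\psi_j(s)=N_j\,s^{-1/4}e^{-b_js}\,G_j(1/s),\qquad
G_j(z)=\sqrt{\frac{1-\Delta_j^2z^2}{1-\delta_j^2z}}\;e^{-b_j\Delta_j^2z}.\tag{8}
$$

Here $b_j=1/(8\beta_j^2)$, $\Delta_j=|m_j^2-m^2|$ and $N_j=2\pi^{3/4}\beta_j^{-3/2}e^{2b_jc_j}$. Since $\delta_j^2\le\Delta_j<c_j$, this function satisfies (A). So does any finite sum of radial oscillator states, which multiplies Eq. (8) by a polynomial in $s$ and $1/s$.

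## III. The Model at Complex $q^2$

### A. The overlap contour

Set

$$
Q=(m_1+m_2)\sinh\theta,\qquad \theta=\theta_R+i\theta_I,\qquad|\theta_I|<\pi/2.\tag{9}
$$

After $\theta$ and $-\theta$ are identified, $t=-Q^2$ maps this strip bijectively onto the cut plane $\mathcal C=\mathbb C\setminus[t_{\rm th},\infty)$.

We introduce real variables $v>0$ and $\boldsymbol\ell\in\mathbb R^2$ through

$$
x=\frac{\cosh\theta}{v+\cosh\theta},\qquad
\mathbf k_\perp=\bar x\Big(\boldsymbol\ell\cosh\theta-\frac{m_1}{m_1+m_2}\mathbf q_\perp\Big).\tag{10}
$$

For real $\theta$ this is an ordinary change of variables in Eq. (4). For $0<t<t_{\rm th}$, $x$ is still real and Eq. (10) is the contour of Ref. [12]. For nonreal $t$, both $x$ and $\mathbf k_\perp$ are complex. A transverse shift alone would not suffice, because it leaves $\mathrm{Re}\,s_j$ unbounded below when $|\mathrm{Im}\,Q|>m_1+m_2$.

Define $X_j=v(\boldsymbol\ell^2+m_j^2)+m^2/v$. Since $y=v/\cosh\theta$, Eq. (2) becomes

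$$
\begin{aligned}
s_1&=c_1+X_1\cosh\theta-2m_1v\ell_x\sinh\theta,\\
s_2&=c_2+X_2\cosh\theta+2m_2v\ell_x\sinh\theta .
\end{aligned}\tag{11}
$$

We have $\mathrm{Re}\cosh\theta=\cosh\theta_R\cos\theta_I$, $\mathrm{Re}\sinh\theta=\sinh\theta_R\cos\theta_I$ and $2m_jv|\ell_x|\le X_j$. Therefore

$$
\mathrm{Re}(s_j-c_j)\ge e^{-|\theta_R|}\cos\theta_I\,X_j,\qquad
|s_j-c_j|\le2\cosh\theta_R\,X_j .\tag{12}
$$

For $\theta$ in a compact part of the strip, both $s_j$ thus stay in a sector allowed by (A), and $|s_j-c_j|$ is comparable to $X_j\ge2mm_j$. Including the Jacobian, the overlap reads

$$
F(t)=\frac{\cosh\theta}{32\pi^3}\int_0^\infty dv\int d^2\boldsymbol\ell\;\bar x\,\psi_1(s_1)\psi_2(s_2)\,\mathcal O_F .\tag{13}
$$

Consider first $\mathcal O_+$ and the two $(+\perp)$ operators. The quantities $v$, $1/v$ and $|\boldsymbol\ell|$ are bounded by constant multiples of $X_1$. Also $|x|,|\bar x|\le1$, because $\mathrm{Re}\,y>0$, while $1/x=1+y$ and $1/\bar x=1+1/y$. Hence $Q\,\mathcal O_F$ is polynomially bounded in $X_1$. By (A), the integral for $QF$ converges absolutely and locally uniformly in $\theta$, so it is holomorphic in the strip.

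The only possible pole of $F$ comes from the term $-\bar x\ell_x\cosh\theta/Q$ in $a^{(+\perp)}$. Its residue at $\theta=0$ is odd in $\ell_x$ and integrates to zero. Finally, the integrand is invariant under $(\theta,\ell_x)\to(-\theta,-\ell_x)$, so $F$ is even in $\theta$.

It follows that **$f_+$, $f_-^{(+\perp)}$ and $f_T^{(+\perp)}$ extend holomorphically to all of $\mathcal C$, where they are given by Eq. (13).** The same proof applies to any operator that is polynomial in $x^{\pm1}$, $\bar x^{-1}$, $\mathbf k_\perp^2$, $\mathbf k_\perp\cdot\mathbf q_\perp$ and $\mathbf q_\perp^2$.

### B. Current-component independence

We now evaluate the $(+-)$ operators on the same contour. From Eqs. (3) and (11),

$$
h=(m_1^2-m_2^2)(1+v\cosh\theta)-2Qv\ell_x-Q^2.\tag{14}
$$

The term containing $\ell_x$ drops out of the imaginary part of $h/Q$:

$$
\mathrm{Im}\frac hQ=-\sin\theta_I\left[(m_1-m_2)\frac{\cosh\theta_R+v\cos\theta_I}{|\sinh\theta|^2}+(m_1+m_2)\cosh\theta_R\right].\tag{15}
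$$

For $m_1\ge m_2$ this gives $|h|\ge|Q|\,|\mathrm{Im}\,Q|$. The $(+-)$ integrals therefore converge absolutely whenever $\theta_I\ne0$, that is, for all $t\in\mathcal C$ outside $(-\infty,0]$.

To compare the two extractions, regard $s_1$ and $h$ as functions of the complex variables $(x,k_x,k_y)$. Equations (2) and (3) give

$$
\frac{\partial s_1}{\partial x}=\frac{k^--\bar xs_1}{x\bar x},\quad
\frac{\partial s_1}{\partial k_x}=\frac{2k_x}{x\bar x},\quad
\frac{\partial h}{\partial x}=-\frac hx,\quad
\frac{\partial h}{\partial k_x}=-\frac{2Q}x .
$$

The difference of the two coefficients in Eq. (6) is thus a Jacobian:

$$
\frac{a^{(+-)}-a^{(+\perp)}}{x^2\bar x}=\frac1{2Qh}\,\frac{\partial(s_1,h)}{\partial(x,k_x)} .\tag{16}
$$

For $F=f_-$ or $g$, define the two-form

$$
\Omega=k_y\,B_F\,\psi_1(s_1)\psi_2(s_2)\,\frac{ds_1\wedge dh}{h}.
$$

Since $s_2=s_1-h-Q^2$, the factor $B_F\psi_1\psi_2/h$ is a holomorphic function of $s_1$ and $h$ alone. Only the derivative of $k_y$ therefore contributes to $d\Omega$. Equations (7) and (16) then give

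$$
F^{(+-)}-F^{(+\perp)}=-\frac1{64\pi^3Q}\int d\Omega .\tag{17}
$$

The contour is oriented by $dv\wedge d\ell_x\wedge d\ell_y$, and the minus sign comes from $dx=-x\bar x\,dv/v$.

Let $\theta_I\ne0$ and $m_1\ge m_2$. Then $\Omega$ is smooth on the contour, and we can apply Stokes' theorem to the compact region $X_1\le R$. The area of its boundary and all kinematic factors grow at most polynomially in $R$. The wave functions decrease faster than any power, so the boundary term vanishes as $R\to\infty$.

For real $\theta\ne0$, $h$ is real and vanishes on a surface. We define the $(+-)$ integral as a principal value by removing the region $|h|<\epsilon$. On the new boundaries $h$ is constant, so $\Omega$ restricts to zero. The two extractions therefore agree on the remaining region for every $\epsilon$, and the limit exists because the $(+\perp)$ integral converges absolutely. For $f_-$ this case recovers the spacelike result of Ref. [12].

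We have proved our main result. **For $m_1\ge m_2$ and all wave functions satisfying (A),**

$$
\boxed{\,f_-^{(+-)}(t)=f_-^{(+\perp)}(t),\qquad f_T^{(+-)}(t)=f_T^{(+\perp)}(t),\qquad t\in\mathbb C\setminus[(m_1+m_2)^2,\infty).\,}\tag{18}
$$

Each side is its own overlap integral (13), and $t=0$ is understood as a limit.

The mass ordering cannot be dropped. Let $m_1<m_2$, $Q=i\sqrt t$ and $m_2^2-m_1^2<t<t_{\rm th}$. By Eq. (14), $h$ vanishes on the line $\ell_x=0$, $v=v_0$, where $(m_2^2-m_1^2)(1+v_0\cosh\theta)=t$. Near this line, $(v,\ell_x)\mapsto h$ is an orientation-preserving local diffeomorphism into $\mathbb C$. Hence $1/h$ is locally integrable, and the $(+-)$ integral still converges absolutely.

Now remove a thin tube around the line. Around it $\oint dh/h=2\pi i$, so Stokes' theorem gives $\int d\Omega=2\pi i\int k_yB_F\psi_1\psi_2\,ds_1$ along the line. Using $ds_1=2k_y\,dk_y/(x\bar x)$, we obtain

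$$
F^{(+-)}-F^{(+\perp)}=-\frac1{16\pi^2\sqrt t}\int_{-\infty}^\infty dk_y\,\frac{k_y^2B_F\,\psi_1\psi_2}{x\bar x}\bigg|_{v=v_0,\ \ell_x=0}.\tag{19}
$$

On this line each $s_j$ is real and exceeds $c_j$, so the Gaussian $\psi_j$ are positive. Equation (19) is then nonzero for $f_T$, although the spacelike equality holds for either ordering. The asymmetry between $m_1$ and $m_2$ comes from the choice $\mathbf P_{1\perp}=0$.

### C. Dispersion relations

For the rest of this section the wave functions are Gaussian, the masses are arbitrary, and $F=f_+$ or $g$. We use Laplace transforms of the wave functions, an idea applied to light-front overlaps by Müller and Hwang [14]. The letter $C$ denotes constants that may change from line to line.

Expand $G_j(z)=\sum_ng_{jn}z^n$. Here $g_{j0}=1$, and the series converges for $\Delta_j|z|<1$. Transforming each power $s^{-n-1/4}$ gives

$$
\begin{gathered}
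\psi_j(s)=\int_{b_j}^\infty d\tau_j\,\mu_j(\tau_j)\,e^{-\tau_j(s-c_j)},\qquad
\mu_j(\tau)=(\tau-b_j)^{-3/4}E_j(\tau),\\
E_j(\tau)=N_je^{-c_j\tau}\sum_{n\ge0}\frac{g_{jn}(\tau-b_j)^n}{\Gamma(n+1/4)} .
\end{gathered}\tag{20}
$$

The last sum is entire, with exponential type at most $\Delta_j<c_j$. Thus $E_j$ decreases exponentially in a sector around the positive axis, and $E_j(b_j)>0$. We set $\mu_j(\tau)=0$ for $\tau<b_j$.

Write $\tau_1=u\tau$ and $\tau_2=\bar u\tau$ with $\bar u=1-u$, and let $u_0=b_1/(b_1+b_2)$. For $u<u_0$, substitute $\tau=(b_1+r)/u$ and put $\xi=(b_1+b_2)(u_0-u)/u$. Then

$$
\mu_1\mu_2\,d\tau=\frac{dr}{u}\,r^{-3/4}\Big(\xi+\frac{\bar u}{u}r\Big)^{-3/4}E_1E_2,\qquad r>0.\tag{21}
$$

Rescaling $r$ by $\xi$ extracts a factor $\xi^{-1/2}$ and leaves a convergent integral. The exponential decrease of $E_1E_2$ controls the limit $u\to0$, and the case $u>u_0$ is symmetric. For every $p\ge0$ we find

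$$
\int d\tau\,\tau^p|\mu_1\mu_2|\le \frac{C}{|u-u_0|^{1/2}},\qquad
\lim_{u\to u_0^\pm}|u-u_0|^{1/2}\int d\tau\,\mu_1\mu_2>0 .\tag{22}
$$

The second statement follows by dominated convergence from $E_j(b_j)>0$.

For the exponentials $e^{-\tau_j(s_j-c_j)}$ and $t<0$, the transverse integral in Eq. (4) is Gaussian. Its center is $-\bar u\bar x\mathbf q_\perp$ and its mean square width is $x\bar x/\tau$. The overlap of two exponentials is therefore

$$
\mathcal K_F(\tau_1,\tau_2)=\frac1{16\pi^2\tau}\int_0^\infty\frac{dy}y\,w_F\,e^{-\tau(yH+m^2/y)},\qquad
H=um_1^2+\bar um_2^2-u\bar u\,t .\tag{23}
$$

With $\widetilde m=um_1+\bar um_2$, the weights are

$$
w_g=-\bar x(xm+\bar x\widetilde m),\qquad
w_+=\mathcal A_1\mathcal A_2+\frac{x\bar x}\tau+u\bar u\bar x^2t .
$$

The integral of $\partial_y[x\bar x\,e^{-\tau(yH+m^2/y)}]$ vanishes. This allows us to replace $\bar x^2H$ by $x^2m^2+x\bar x(x-\bar x)/\tau$, which removes $t$ from the vector weight:

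$$
w_+\ \to\ -(m_1+m_2)\,w_g+2x\bar x^2/\tau .
$$

Next use $\bar x^n=\int_0^\infty d\lambda\,\lambda^{n-1}e^{-\lambda-\lambda/y}/(n-1)!$. The $y$ integral becomes a Bessel function, and

$$
F(t)=\frac1{8\pi^2}\int_0^1du\int d\tau\,\mu_1(u\tau)\mu_2(\bar u\tau)\int_0^\infty d\lambda\;\nu_F\,K_0\big(2\sqrt{LH}\big),\tag{24}
$$

where $L=\tau(\tau m^2+\lambda)$ and

$$
\nu_g=-e^{-\lambda}[m+(\widetilde m-m)\lambda],\qquad
\nu_+=-(m_1+m_2)\nu_g+e^{-\lambda}\,\frac{2\lambda-\lambda^2}{\tau}.
$$

We can write $H=u\bar u\,[T(u)-t]$ with $T(u)=m_1^2/\bar u+m_2^2/u$. This function is strictly convex and has its minimum $t_{\rm th}$ at $u_*=m_2/(m_1+m_2)$. For $t\in\mathcal C$, $H$ therefore avoids $(-\infty,0]$. Equation (24) is thus holomorphic in $\mathcal C$ and coincides there with Eq. (13).

To bound it, factor $H=t(u-u_-)(u-u_+)$. We have $|K_0(z)|\le C|z|^{-1/4}$ for $\mathrm{Re}\,z\ge0$, and $L\ge m^2(b_1+b_2)^2$. Equation (22) gives

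$$
|F(t)|\le\frac C{|t|^{1/8}}\int_0^1\frac{du}{|u-u_0|^{1/2}|u-u_-|^{1/8}|u-u_+|^{1/8}}\le\frac{C}{|t|^{1/8}} .\tag{25}
$$

The last step is Hölder's inequality with exponents $(3/2,6,6)$, and it is uniform in the complex roots $u_\pm$. The same inequality bounds the integrand in $L^{5/4}(0,1)$. The integrand is therefore uniformly integrable, and $F$ has continuous boundary values on each side of the cut.

Cauchy's theorem, together with $\mathrm{Im}\,K_0(-iz)=\frac\pi2J_0(z)$ for $z>0$, now yields **unsubtracted dispersion relations for $f_+$ and $f_T$**:

$$
F(t)=\frac1\pi\int_{t_{\rm th}}^\infty\frac{\rho_F(t')\,dt'}{t'-t},\qquad
\rho_F(t)=\frac1{16\pi}\int_{u_-}^{u_+}du\,V_F(u,-H).\tag{26}
$$

Here $u_-<u_+$ solve $T(u)=t$, and

$$
V_F(u,\eta)=\int d\tau\,\mu_1(u\tau)\mu_2(\bar u\tau)\int_0^\infty d\lambda\,\nu_F\,J_0\big(2\sqrt{L\eta}\big).\tag{27}
$$

### D. The quark threshold

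The integrand of Eq. (27) changes sign, so we must exclude the possibility that $\rho_F$ vanishes near $t_{\rm th}$. We use three properties of $V_F$.

1. **$V_F$ is real analytic for $u\ne u_0$, $0<u<1$ and $\eta\ge0$.** Use the form (21) and the bound $|J_0(z)|\le e^{|\mathrm{Im}\,z|}$. In a sufficiently small complex neighborhood of such a point, the Bessel factor is bounded by $Ce^{\epsilon(r+\lambda)}$ with $\epsilon$ as small as desired. The factor $E_1E_2\nu_F$ dominates this growth.

2. **$|\partial_\eta V_F|\le C|u-u_0|^{-1/2}$.** This follows from $|\partial_\eta J_0(2\sqrt{L\eta})|\le L$ and Eq. (22).

3. **$|u-u_0|^{1/2}V_F(u,0)$ has nonzero limits of the same sign as $u\to u_0^\pm$.** This follows from Eq. (22), since $\int\nu_g\,d\lambda=-\widetilde m$ and $\int\nu_+\,d\lambda=(m_1+m_2)\widetilde m$.

If $u_0=u_*$, properties 2 and 3 show that the integrand of $\rho_F$ has a fixed sign just above threshold. Hence $\rho_F\ne0$ there.

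If $u_0\ne u_*$, define

$$
t_c=T(u_0)=(\beta_1^2+\beta_2^2)\Big(\frac{m_1^2}{\beta_1^2}+\frac{m_2^2}{\beta_2^2}\Big)>t_{\rm th}.\tag{28}
$$

For $t_{\rm th}<t<t_c$ the interval $[u_-,u_+]$ excludes $u_0$, so $\rho_F$ is real analytic by property 1. Its derivative is

$$
16\pi\rho_F'(t)=\frac{V_F(u_+,0)}{T'(u_+)}-\frac{V_F(u_-,0)}{T'(u_-)}+\int_{u_-}^{u_+}du\,u\bar u\,\partial_\eta V_F .
$$

As $t\to t_c^-$, exactly one endpoint approaches $u_0$. Its term diverges by property 3, while the other two terms stay bounded. Thus $\rho_F$ is not identically zero on $(t_{\rm th},t_c)$, and by analyticity it cannot vanish on any subinterval.

If $F$ were holomorphic at $t_{\rm th}$, it would be real just above threshold, because it is real below. Both cases exclude this. **The point $t=(m_1+m_2)^2$ is therefore a singularity of $f_+$ and $f_T$ for all positive masses and Gaussian parameters.** The divergence of $\rho_F'$ also exhibits a second singular point $t_c$ on the cut whenever $u_0\neq u_*$.

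## IV. Results for $D\to\pi(K)$ Decays

We take the parameters of Ref. [8]: $m=m_q=0.25$, $m_s=0.48$, $m_c=1.6$–$1.8$, $\beta_{qq}=0.3194$ and $\beta_{qc}=0.4216$, all in GeV. The meson masses are $(M_D,M_\pi,M_K)=(1.865,\,0.140,\,0.494)$ GeV. Table I lists the relevant scales. In every case $q^2_{\max}=(M_1-M_2)^2$ lies below $t_{\rm th}$, so Eq. (18) covers the whole decay region.

**Table I.** Scales in GeV$^2$, evaluated from their closed forms. The divergence point $t_d$ is defined in Eq. (31).

| Transition | $m_c$ [GeV] | $(m_1-m_2)^2$ | $q^2_{\max}$ | $t_{\rm th}$ | $(M_1+M_2)^2$ | $t_d$ |
|---|---|---|---|---|---|---|
| $D\to\pi$ | 1.6 | 1.82 | 2.98 | 3.42 | 4.02 | 1.53 |
| $D\to\pi$ | 1.8 | 2.40 | 2.98 | 4.20 | 4.02 | 1.92 |
| $D\to K$ | 1.6 | 1.25 | 1.88 | 4.33 | 5.56 | – |
| $D\to K$ | 1.8 | 1.74 | 1.88 | 5.20 | 5.56 | – |

In three of the four cases $t_{\rm th}<(M_1+M_2)^2$. By Sec. III D, the model then has a singularity inside the unit disk of the usual $z$ variable built on the hadronic threshold. A truncated $z$ fit remains a usable interpolation, but convergence on the full disk requires a variable built on $t_{\rm th}$.

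### A. The unshifted substitution

Let $F_{\rm sub}$ be the result of setting $Q=i\kappa$, with $\kappa=\sqrt t$, in Eq. (4) while keeping $x$ and $\mathbf k_\perp$ real. For $D\to\pi$ we have $m_2=m<m_1$ and $\psi_2=N_2s_2^{-1/4}e^{-b_2s_2}$, with the principal branch. We take $0<t<t_{\rm th}$.

At fixed $x$ and $k_y$, move the $k_x$ contour from $\mathrm{Im}\,k_x=-m_1\bar x\kappa/(m_1+m)$, as in Eq. (10), up to the real axis. Throughout this strip,

$$
\mathrm{Re}\,s_1>c_1,\qquad \mathrm{Re}(xh)\ge(m_1^2-m^2)(1-t/t_{\rm th})>0 .
$$

The only obstruction is the cut of $\psi_2$. Since $s_2=(k_x'^2+m_T^2)/(x\bar x)$ with $m_T=\sqrt{m^2+k_y^2}$, the part of the cut inside the strip is $k'_x=iu\bar x\kappa$, where

$$
(x,u,k_y)\in\mathcal R=\{0<x<1,\ 0<u<1,\ u\bar x\kappa>m_T\}.
$$

The two sides of the cut combine into the factor $i(e^{-i\pi/4}-e^{i\pi/4})=\sqrt2$. The exact correction is therefore

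$$
F-F_{\rm sub}=\frac{\sqrt2\,N_2\kappa}{32\pi^3}\int_{\mathcal R}\frac{dx\,du\,dk_y}{x^2}\,\psi_1(s_1)\,|s_2|^{-1/4}e^{b_2|s_2|}\,\mathcal O_F .\tag{29}
$$

The region $\mathcal R$ is nonempty exactly when $t>m^2$. On it $\psi_1>0$, $h>0$ and $a^{(+\perp)}=\bar u\bar x$. Equations (6) and (7) give

$$
\begin{gathered}
\mathcal O_+=\frac2{\bar x}\big(\mathcal A_1\mathcal A_2+k_y^2+u\bar u\bar x^2t\big)>0,\qquad
\mathcal O_g^{(+\perp)}=-2(xm+\bar x\widetilde m)<0,\\
x\bar xh\,\big(a^{(+-)}-a^{(+\perp)}\big)=\bar x^2(H+k_y^2)-x^2m_T^2 .
\end{gathered}\tag{30}
$$

The last expression is also positive. Indeed, on $\mathcal R$ we have $0<xm_T/\bar x<u\kappa-m_T$, and

$$
H+k_y^2-(u\kappa-m_T)^2=u\,(m_1^2-m^2-t+2\kappa m_T)\ge u\,[m_1^2-(\kappa-m)^2]>0 .
$$

Convergence as $x\to0$ is decided at $k_y=0$ by the coefficient of $y$ in $-b_1s_1-b_2s_2$. This coefficient is

$$
t\,(b_1\bar u^2+b_2u^2)-b_1m_1^2-b_2m^2 .
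$$

It is convex in $u$ and negative at $u=u_*$, and $u>u_*$ on $\mathcal R$. Its sign at $u=1$ therefore decides convergence, and that sign changes at

$$
t_d=m^2+m_1^2\beta_2^2/\beta_1^2 .\tag{31}
$$

Below threshold there are thus three regimes.

- For $t\le m^2$, the substitution is correct.
- For $m^2<t<t_d$, it converges to incorrect values that depend on the current component:
$$
f_{+,\rm sub}<f_+,\qquad f_T<f_{T,\rm sub}^{(+\perp)},\qquad f_{T,\rm sub}^{(+-)}<f_{T,\rm sub}^{(+\perp)}.\tag{32}
$$
- For $t>t_d$, the $x$ integrals for $f_{+,\rm sub}$ and $f^{(+\perp)}_{T,\rm sub}$ diverge, because the integrand of Eq. (29) has one sign and grows exponentially.

Table I shows that the third regime begins well before zero recoil. These statements concern the literal substitution under the integral sign. Reference [8] does not specify its numerical contour, so we draw no conclusion about its plotted curves.

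### B. Dependence on the wave function near zero recoil

Condition (A) cannot be replaced by smoothness and rapid decrease on the real axis. To see this, choose any $t_0$ between $(m_1-m_2)^2$ and $t_{\rm th}$, and write $t_0=m_1^2+m_2^2+2m_1m_2\cos\vartheta$ with $0<\vartheta<\pi$. For $\Lambda>0$ set

$$
\tau_1=\frac{\Lambda e^{i\vartheta/2}}{m_1},\quad
\tau_2=\frac{\Lambda e^{-i\vartheta/2}}{m_2},\quad
\chi_1=\mathrm{Re}\big[\tau^2e^{-\tau_1(s-c_1)}\big],\quad
\chi_2=\mathrm{Re}\,e^{-\tau_2(s-c_2)},
$$

where $\tau=\tau_1+\tau_2$ and $s$ is real. For large $\Lambda$, the ratio of $\chi_j$ to the Gaussian $\psi_j$ is bounded, with all its derivatives, on the physical range $s\ge(m_j+m)^2$.

Equation (23) holds for complex $\tau_j$ with positive real parts. Writing $g[\cdot,\cdot]$ for the overlap as a bilinear form in the two wave functions, we get

$$
g[\chi_1,\chi_2]=\tfrac12\,\mathrm{Re}\big\{\tau^2\,[\mathcal K_g(\tau_1,\tau_2)+\mathcal K_g(\tau_1,\tau_2^*)]\big\}.
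$$

In the second kernel $u=u_*$, so it is regular below $t_{\rm th}$. In the first, $\tau H=(\tau_1\tau_2/\tau)(t_0-t)$ with $\mathrm{Re}(\tau_1\tau_2/\tau)>0$. It converges for $t<t_0$, and its large-$y$ region produces a logarithm as $t\to t_0^-$. Since $\tau\widetilde m=2\Lambda\cos(\vartheta/2)$,

$$
g[\chi_1,\chi_2]=\frac{\Lambda\cos(\vartheta/2)}{16\pi^2}\,\ln(1-t/t_0)+O(1).\tag{33}
$$

Now put $\psi_j^\epsilon=\psi_j+\epsilon\chi_j$. Bilinearity gives

$$
g[\psi_1^\epsilon,\psi_2^\epsilon]-g[\psi_1^\epsilon,\psi_2]-g[\psi_1,\psi_2^\epsilon]+g[\psi_1,\psi_2]=\epsilon^2g[\chi_1,\chi_2].
$$

The unperturbed term is regular. For every $\epsilon\ne0$, at least one of the three perturbed form factors therefore has no analytic continuation along the real axis through $t_0$. Normalizing the wave functions does not affect this conclusion. The same holds for $f_+$, whose logarithm is $-(m_1+m_2)$ times that in Eq. (33).

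An arbitrarily small relative change of the wave functions can thus obstruct the continuation to any point of this interval. In all four cases of Table I, zero recoil lies in it.

## V. Summary and Discussion

We have shown that the standard LFQM with $M\to M_0$ defines $f_\pm$ and $f_T$ as holomorphic functions on the whole $q^2$ plane cut from $(m_1+m_2)^2$, for every wave function satisfying (A). For $m_1\ge m_2$, the $(+,\perp)$ and $(+,-)$ overlaps agree exactly on this domain. Their difference is an exact differential form whose only pole lies off the contour. This proves the timelike agreement observed numerically in Ref. [12], and it extends the spacelike theorem of that paper to the tensor current of Ref. [8] and to the entire first sheet.

We also determined the limits of this result. Reversing the mass ordering produces the term (19). Leaving the contour unshifted produces the term (29). Dropping (A) can destroy the continuation before zero recoil. For Gaussian wave functions, $f_+$ and $f_T$ obey the dispersion relations (26) and are always singular at the free-quark threshold, even though the wave functions model confinement.

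These are statements about the valence model with a one-body current. They do not imply that this current is complete, and the model has no resonance poles below the quark threshold. We have not derived a spectral density for $f_-$, whose operator contains additional terms of order $1/x$. The explicit densities for $f_+$ and $f_T$ offer a starting point for adding the $D^*$ and $D_s^*$ contributions dispersively.

## References

[1] M. Ablikim *et al.* (BESIII Collaboration), Phys. Rev. D **92**, 072012 (2015).

[2] V. Lubicz *et al.* (ETM Collaboration), Phys. Rev. D **96**, 054514 (2017); **98**, 014516 (2018).

[3] W. Jaus, Phys. Rev. D **41**, 3394 (1990); **60**, 054026 (1999).

[4] H.-Y. Cheng, C.-K. Chua and C.-W. Hwang, Phys. Rev. D **69**, 074025 (2004).

[5] H.-M. Choi and C.-R. Ji, Phys. Rev. D **89**, 033011 (2014).

[6] Q. Chang *et al.*, arXiv:1810.00296; arXiv:2003.10833.

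[7] H.-M. Choi, arXiv:2102.02015.

[8] H.-M. Choi, "Current-component independent transition form factors for semileptonic and rare $D\to\pi(K)$ decays in the light-front quark model," arXiv:2108.10544.

[9] H.-M. Choi, C.-R. Ji and L. S. Kisslinger, arXiv:hep-ph/0110222.

[10] D. Melikhov, Phys. Rev. D **53**, 2460 (1996), arXiv:hep-ph/9509268.

[11] W. Lucha, D. Melikhov and S. Simula, arXiv:hep-ph/0610330; M. A. Ivanov, D. Melikhov and S. Simula, arXiv:2608.18894.

[12] H.-M. Choi, "Bakamjian–Thomas construction and light-front zero modes in pseudoscalar transitions: A comparison with the covariant Bethe–Salpeter model," arXiv:2610.05727.

[13] H.-M. Choi and B. Pandya, arXiv:2611.10407.

[14] D. Müller and D. S. Hwang, arXiv:1407.1655; D. Müller, arXiv:1711.09932.
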